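\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{A short proof of the $L^p$-improving bounds for maximal operators along plane curves of finite type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Li and Wang proved $L^p\to L^q$ bounds for maximal averages along a plane curve of finite type, with non-isotropic dilations taken from a fractal set $E\subset[1,2]$. We give a short proof of their theorems in the full range of exponents. The critical estimate is obtained by fixing one point on the curve and bounding in $L^2$ the averages over all curves through that point. This step is carried out in physical space, needs one integration by parts, and is the same for every Assouad dimension in $(0,1)$.

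\section{Introduction}

The $L^p\to L^q$ behaviour of a maximal average over dilated curves depends on the curvature of the curve and on the size of the dilation set $E$. The model case is the circle, for which the following is known.

\smallskip\noindent
\textbf{Case (1)} $E$ is a point. The $L^p\to L^q$ bounds for a single average go back to Strichartz \cite{Str}.

\noindent
\textbf{Case (2)} $E$ is an interval. Bourgain \cite{Bo} proved boundedness on $L^p$ for $p>2$. For $E=[1,2]$, Schlag \cite{Sch} and Schlag--Sogge \cite{SS} found the $L^p\to L^q$ range up to its boundary. Boundary estimates are due to Lee \cite{Lee} and Lee--Zhao \cite{LZ}.

\noindent
\textbf{Case (3)} $E\subset[1,2]$ has upper Minkowski dimension $\beta$ and Assouad dimension $\gamma$. Let
\[
Q_1=(0,0),\quad Q_2=\Big(\frac1{1+\beta},\frac1{1+\beta}\Big),\quad
Q_3=\Big(\frac{2-\beta}{3-\beta},\frac1{3-\beta}\Big),\quad
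Q_4=\Big(\frac2{3+2\gamma},\frac1{3+2\gamma}\Big),
\]
and let $\mathcal R^2(\beta,\gamma)$ consist of the interior of the convex quadrilateral $Q_1Q_2Q_3Q_4$ and the half-open segment $[Q_1,Q_2)$. The maximal operator is bounded for $(\frac1p,\frac1q)\in\mathcal R^2(\beta,\gamma)$. This is due to Seeger--Wainger--Wright \cite{SWW} for $p=q$, to Anderson--Hughes--Roos--Seeger \cite{AHRS} for $\gamma\le1/2$, and to Roos--Seeger \cite{RS} for $\gamma>1/2$. Lee--Roncal--Zhang--Zhao \cite{LRZZ} later obtained an endpoint estimate at $Q_4$.
\smallskip

Curves of finite type were studied by Iosevich \cite{Io} and, for $E=[1,2]$, by Li--Wang--Zhai \cite{LWZ}. Li and Wang \cite{LW} extended Case (3) to such curves. Our purpose is to give a simpler proof of their results.

We need some notation to state them. Let $N(E,\delta)$ be the least number of intervals of length $\delta$ that cover $E$. Then $\beta$ and $\gamma$ are the infima of the exponents for which
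\begin{equation}\label{cover}
N(E,\delta)\lesssim\delta^{-\beta}\quad(0<\delta\le1),\qquad\quad
N(E\cap I,\delta)\lesssim(|I|/\delta)^{\gamma}\quad(0<\delta\le|I|),
\end{equation}
where $I$ runs over all intervals. As in \cite{LW}, we assume $0<\beta\le\gamma<1$. For an integer $d\ge2$, put
\[
\Delta=\Big\{\Big(\frac1p,\frac1q\Big)\in\mathcal R^2(\beta,\gamma):\ \frac{d+1}p-\frac{d+1}q<1\Big\},
\]
and let $\widetilde\Delta$ be the set of points of $\mathcal R^2(\beta,\gamma)$ that satisfy both
\begin{equation}\label{tildeDelta}
\frac1q>\frac{d+1}{d-d\beta+1}\Big(\frac1p-\frac1{d+1}\Big),\qquad
\frac1q>\frac{d\gamma+\beta}{2(d\gamma+\beta)-\beta(d+1+d\gamma)}\Big(\frac1p-\frac{\beta}{d\gamma+\beta}\Big).
\end{equation}
Let $a_1,a_2>0$ and $c\in\R$, and let $\phi$ be a real smooth function near the origin with $\phi(0)\ne0$. We consider
\[
A_tf(y)=\int_\R f\big(y_1-t^{a_1}x,\ y_2-t^{a_2}(x^d\phi(x)+c)\big)\,\eta(x)\,dx,
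\]
where $\eta$ is bounded and its support lies in a small enough neighborhood of the origin. The following are Theorems 1.1 and 1.4 of \cite{LW}.

\begin{theorem}\label{thm1}
Let $da_1\ne a_2$. Then $\|\sup_{t\in E}|A_tf|\|_{q}\le C_{p,q}\|f\|_p$ in each of the following cases:

\emph{\textbf{(C1)}} $c=0$ and $(\frac1p,\frac1q)\in\Delta$;

\emph{\textbf{(C2)}} $c\ne0$ and $(\frac1p,\frac1q)\in\widetilde\Delta$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $da_1=a_2$ and $c=0$. Suppose that $\phi'(0)=\dots=\phi^{(m-1)}(0)=0$ and $\phi^{(m)}(0)\ne0$ for some $m\ge1$. Then $\|\sup_{t\in E}|A_tf|\|_{q}\le C_{p,q}\|f\|_p$ for $(\frac1p,\frac1q)\in\Delta$.
\end{theorem}

\begin{remark}
For $d=2$ one has $\widetilde\Delta=\mathcal R^2(\beta,\gamma)$, so Theorem \ref{thm1} with $a_1=a_2=1$ contains Case (3) for $0<\beta\le\gamma<1$. That result is not used below. We do not discuss sharpness, for which see \cite[Section 4]{LW}, or endpoint estimates.
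\end{remark}

The difficulty in both theorems is the vertex $Q_4$. In \cite{LW} the averages are first converted into Fourier integral operators. For $\gamma<1/2$ a Strichartz estimate is then proved, following \cite{AHRS}. For $\gamma\ge1/2$ the bilinear argument of \cite{SS,RS} is adapted; it involves mixed-norm interpolation, fractional integration and the Calder\'on--Vaillancourt theorem. Both arguments are run a second time for Theorem \ref{thm2}. The more recent treatments of $Q_4$ for the circle \cite{LRZZ,LZ} give endpoint bounds, but rely on the bilinear cone restriction theorem of Wolff \cite{Wo} and Tao \cite{Tao}.

We replace all of this by the following observation. Let $f$ be a Littlewood--Paley piece of the indicator function of a set $F$, and suppose that the average of $f$ over some curve exceeds $\alpha$ in modulus. Since $f$ is bounded, we may delete an arc of length a small multiple of $\alpha$ around \emph{any} point $z$ of the curve, and the average still exceeds $\alpha/2$. Hence
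\[
\alpha^3\lesssim\int_{z\in\text{curve}}|f(z)|\,\big|\text{average with the arc around $z$ deleted}\big|^2 .
\]
Now integrate over all such curves, keeping $z$ fixed until the end. The curves through $z$ form a two-parameter family, and an elementary $L^2$ estimate bounds their contribution by $\alpha^{-2\gamma}\|f\|_2^2$. The integral in $z$ gives $\|f\|_1$. So the family of curves has measure $O(\alpha^{-3-2\gamma}|F|^2)$, which is the restricted weak type bound at $Q_4$. The only results we quote are van der Corput's lemma, Schur's test, and the interpolation theorems of Riesz--Thorin and Marcinkiewicz.

Several ideas come from earlier work. The rescaling near the flat point is that of \cite{Io,LWZ,LW}. The discretization in $t$ and the treatment of $Q_1,Q_2,Q_3$ follow \cite{SWW,AHRS}. Fixing a point and deleting a short arc around it is familiar from Christ's method of refinements \cite{Ch}. Our $L^2$ estimate is an analogue of the energy estimate on a light cone, which was used for bilinear restriction in \cite{Tao}. It is proved by pairing oscillating kernels in physical space, in the manner of Bourgain \cite{Bo} (see also \cite{GH}). The Assouad dimension enters through almost orthogonality in $t$ at a scale depending on an angle, as it does in \cite{RS,LW}. What we add is the displayed inequality as a route to $Q_4$, together with the estimate for curves through a point (Lemma \ref{pinned}) that it calls for.

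\medskip\noindent
\textbf{Conventions}: We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $E$, the exponents and the fixed data, including the constant $C_0$ below. It never depends on $f,k,\kappa,L,\lambda,\theta,\alpha$ or $z$. Maximal functions are applied to continuous functions of compact support.

\section{Preliminaries}

A given point of $\Delta$ or $\widetilde\Delta$ stays in that region when $\beta$ and $\gamma$ are increased by the same small amount. We may therefore assume that \eqref{cover} holds with $\beta$ and $\gamma$ themselves.

Let $\Omega=\{u\in\R:1/2\le|u|\le2\}$. Fix a smooth $\rho\ge0$, supported in the interior of $\Omega$, with $\sum_{k\in\mathbb Z}\rho(2^ku)=1$ for $u\ne0$. For a smooth real function $\Gamma(t,u)$ on $[1,2]\times\Omega$, put
\[
\sigma_t(u)=(u,\Gamma(t,u)),\qquad
\mathcal M_\Gamma f(y)=\sup_{t\in E}\Big|\int f(y-\sigma_t(u))\rho(u)\,du\Big| .
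\]

We first move away from the flat point. Let $k_0$ be a large integer. If the support of $\eta$ is small enough, we may insert $1=\sum_{k\ge k_0}\rho(2^kt^{a_1}x)$ in the definition of $A_t$. The substitution $u=2^kt^{a_1}x$ gives
\[
|A_tf(y)|\lesssim\sum_{k\ge k_0}2^{-k}\int|f|\big(y_1-2^{-k}u,\ y_2-2^{-dk}\Gamma_k(t,u)\big)\rho(u)\,du,
\]
where
\begin{equation}\label{Gammak}
\Gamma_k(t,u)=t^{a_2-da_1}u^d\phi(2^{-k}t^{-a_1}u)+c\,2^{dk}t^{a_2}.
\end{equation}
Rescaling $y$ by $(2^k,2^{dk})$ in the $k$th term, we obtain
\begin{equation}\label{rescale}
\Big\|\sup_{t\in E}|A_t|\Big\|_{p\to q}\lesssim\sum_{k\ge k_0}2^{k[(d+1)(\frac1p-\frac1q)-1]}\,\|\mathcal M_{\Gamma_k}\|_{p\to q}.
\end{equation}
In both theorems, the functions $\Gamma_k$ will belong to the following class.

\begin{definition}
Let $0<\kappa\le1\le L$. We call $\Gamma$ \emph{$(\kappa,L)$-admissible}, with constant $C_0$, if on $[1,2]\times\Omega$
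\begin{gather}
\|\Gamma_u\|_{C^3}\le C_0,\qquad \|\Gamma_{tu}\|_{C^3}\le C_0\kappa,\qquad |\Gamma_t|\le C_0\kappa L,\label{A1}\\
|\Gamma_{uu}|\ge1/C_0,\qquad |\Gamma_{uu}\Gamma_{tuu}-\Gamma_{uuu}\Gamma_{tu}|\ge\kappa/C_0.\label{A2}
\end{gather}
\end{definition}

Condition \eqref{A2} is the cinematic curvature condition of Sogge \cite{So}. The curve changes its shape at speed $\kappa$, and it may drift vertically $L$ times as fast.

Let $\Gamma$ be admissible, and let $\epsilon_0\in(0,1)$ be small in terms of $C_0$. Cover $[1,2]$ by finitely many closed intervals $J\subset[1,2]$ of length $\epsilon_0$. Split $\rho$ into finitely many smooth functions $\chi$, each supported in a closed interval $U\subset\Omega$ of length $\epsilon_0$. It is enough to treat one choice of $J,\chi,U$, which we now fix. On $J\times U$ we have
\begin{equation}\label{bilip}
|\Gamma_u(t,v)-\Gamma_u(t',v')|+|\Gamma_{uu}(t,v)-\Gamma_{uu}(t',v')|\gtrsim\kappa|t-t'|+|v-v'|,
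\end{equation}
with a constant depending only on $C_0$. Indeed, the two differences are obtained by applying to the vector $(\kappa(t-t'),v-v')$ the mean of
\[
\mathbf M=\begin{pmatrix}\kappa^{-1}\Gamma_{tu}&\Gamma_{uu}\\ \kappa^{-1}\Gamma_{tuu}&\Gamma_{uuu}\end{pmatrix}
\]
over the segment joining the two points. This mean is $\mathbf M(t,v)+O(\epsilon_0)$ by \eqref{A1}, and $\mathbf M(t,v)^{-1}$ is bounded by \eqref{A1} and \eqref{A2}.

Next we decompose $f$, in the second variable only. Fix a real $\varphi_0\in C_c^\infty([-\frac14,\frac14])$ with integral $1$, and put $\varphi_j(s)=\varphi_0(s)-\frac12\varphi_0(s/2)$ for all $j\ge1$. Then $f=\sum_{j\ge0}P_jf$ uniformly, where
\[
P_jf(y)=\int f(y_1,y_2-s)\,2^j\varphi_j(2^js)\,ds.
\]
Let $\lambda=2^j$. By an \emph{operator of frequency $\lambda$} we mean one of the form
\begin{equation}\label{defB}
Bf(y,t)=\int Pf(y-\sigma_t(v))\,\omega(t,v)\,dv,\qquad
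Pf(y)=\int f(y_1,y_2-s)\,\lambda\varphi(\lambda s)\,ds,
\end{equation}
for $(y,t)\in\R^2\times J$. Here $\varphi$ is $\varphi_j$ or $\varphi_j'$, and $\omega$ is real, smooth and supported in $v\in U$, with $|\omega|+|\partial_v\omega|\lesssim1$. Note that $\varphi$ is supported in $[-\frac12,\frac12]$, and that $\int\varphi=0$ if $\lambda>1$. For fixed $t$, the operator $B$ is convolution with
\begin{equation}\label{kernel}
\mathcal K_t(x)=\omega(t,x_1)\,\lambda\varphi\big(\lambda(x_2-\Gamma(t,x_1))\big).
\end{equation}

Divide $J$ into $\lceil\lambda\kappa L\rceil$ closed intervals of equal length $\delta$, so that
\begin{equation}\label{delta}
\lambda\kappa L\le\delta^{-1}\lesssim1+\lambda\kappa L.
\end{equation}
Let $d\mu$ be the restriction of $\delta^{-1}dt$ to the union of those intervals that meet $E$. By \eqref{cover},
\begin{equation}\label{mu}
\mu(J)\lesssim(\lambda L)^\beta,\qquad \mu(I)\lesssim(|I|/\delta)^\gamma\quad\text{for intervals $I$ with }|I|\ge\delta.
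\end{equation}
We give $\R^2\times J$ the measure $d\nu=dy\,d\mu(t)$ and write $\|B\|_{p\to q}$ for the norm from $L^p(\R^2)$ to $L^q(\nu)$.

\begin{lemma}\label{sobolev}
For each $j\ge0$ there are operators $B,B'$ of frequency $2^j$ such that, for $1\le q<\infty$,
\[
\Big\|\sup_{t\in E\cap J}\Big|\int P_jf(\cdot-\sigma_t(v))\chi(v)\,dv\Big|\Big\|_q\le\|Bf\|_{L^q(\nu)}+\|B'f\|_{L^q(\nu)}.
\]
\end{lemma}

\begin{proof}
The integral on the left is $Bf$ with $\varphi=\varphi_j$ and $\omega=\chi$. By \eqref{kernel}, the operator $B'=\delta\,\partial_tB$ has the form \eqref{defB} with $\varphi=\varphi_j'$ and $\omega=-\delta\lambda\Gamma_t\chi$. This $\omega$ satisfies the required bounds by \eqref{A1} and \eqref{delta}. On an interval $I$ of length $\delta$ one has $\sup_I|g|^q\le\delta^{-1}\int_I(|g|+\delta|g'|)^q$. Apply this to $g=Bf(y,\cdot)$, sum over the intervals that meet $E$, and integrate in $y$.
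\end{proof}

\begin{lemma}\label{basic}
Every operator $B$ of frequency $\lambda$ satisfies
\[
\|B\|_{\infty\to\infty}\lesssim1,\quad
\|B\|_{1\to1}\lesssim(\lambda L)^\beta,\quad
\|B\|_{1\to\infty}\lesssim\lambda,\quad
\|B\|_{2\to2}\lesssim\lambda^{-\frac{1-\beta}2}L^{\frac\beta2}.
\]
\end{lemma}

\begin{proof}
Clearly $\|\mathcal K_t\|_1\lesssim1$ and $\|\mathcal K_t\|_\infty\lesssim\lambda$. In view of \eqref{mu}, it remains to show $\|\widehat{\mathcal K_t}\|_\infty\lesssim\lambda^{-1/2}$, and we may assume $\lambda>1$. We have
\[
\widehat{\mathcal K_t}(\xi)=\widehat\varphi(\xi_2/\lambda)\int e^{-i(\xi_1v+\xi_2\Gamma(t,v))}\omega(t,v)\,dv.
\]
Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} states that $|\int e^{i\psi}\omega|\lesssim(\inf_U|\psi''|)^{-1/2}\|\omega'\|_1$ for real $\psi$ and $\omega$ supported in $U$. So the integral is $O(|\xi_2|^{-1/2})$ by \eqref{A2}. Since $\int\varphi=0$, we also have $|\widehat\varphi(\xi_2/\lambda)|\lesssim|\xi_2/\lambda|^{1/2}$.
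\end{proof}

\section{The case when $da_1\ne a_2$: Proof of Theorem \ref{thm1}}

With $s_+=\max\{s,0\}$, define
\[
w\Big(\frac1p,\frac1q\Big)=\frac\beta q+\frac{\gamma-\beta}\beta\Big(\frac1p-\frac{2-\beta}q\Big)_+ .
\]
The diagonal $Q_1Q_3$ lies on the line $\frac1p=\frac{2-\beta}q$. Thus $w=\beta/q$ on the triangle $Q_1Q_2Q_3$, $w$ is linear on the triangle $Q_1Q_3Q_4$, and $w=\gamma/q$ on the segment $Q_1Q_4$. Both theorems follow from the next proposition.

\begin{proposition}\label{main}
Let $\Gamma$ be $(\kappa,L)$-admissible. If $(\frac1p,\frac1q)\in\mathcal R^2(\beta,\gamma)$ and $\epsilon>0$, then
\[
\|\mathcal M_\Gamma\|_{p\to q}\lesssim_\epsilon L^{w(\frac1p,\frac1q)+\epsilon}.
\]
\end{proposition}

Apart from Lemma \ref{basic}, its proof needs only the following estimate at $Q_4$.

\begin{lemma}\label{weak}
Let $B$ be an operator of frequency $\lambda$. For every $\alpha>0$ and every set $F\subset\R^2$ of finite measure,
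\[
\nu\big(\{|B\one_F|>\alpha\}\big)\lesssim L^\gamma\alpha^{-3-2\gamma}|F|^2 .
\]
\end{lemma}

We first deduce Theorem \ref{thm1} from Proposition \ref{main}. Let $b=a_2-da_1\ne0$. By \eqref{Gammak}, as $k\to\infty$, the function $\partial_u\Gamma_k$ converges with all its derivatives to $\partial_u\Gamma$, where $\Gamma=\phi(0)t^bu^d$. For this limit,
\[
\Gamma_{uu}=\phi(0)d(d-1)t^bu^{d-2},\qquad
\Gamma_{uu}\Gamma_{tuu}-\Gamma_{uuu}\Gamma_{tu}=\phi(0)^2\,b\,d^2(d-1)t^{2b-1}u^{2d-4},
\]
and neither function vanishes on $[1,2]\times\Omega$. Also $|\partial_t\Gamma_k|\lesssim1+|c|2^{dk}$. Hence, if $k_0$ is large, $\Gamma_k$ is $(1,1+|c|2^{dk})$-admissible with a constant independent of $k\ge k_0$.

If $c=0$, then $L=1$, and the series \eqref{rescale} converges for $(\frac1p,\frac1q)\in\Delta$. This proves (C1). If $c\ne0$, then $L\lesssim2^{dk}$, and for small $\epsilon$ the series converges provided that
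\[
(d+1)\Big(\frac1p-\frac1q\Big)+d\,w\Big(\frac1p,\frac1q\Big)<1.
\]
Since $w$ is the maximum of two linear functions, this condition amounts to the two inequalities
\[
\frac{d+1}p-1<\frac{d-d\beta+1}q,\qquad
\frac{d\gamma+\beta}p-\beta<\frac{2(d\gamma+\beta)-\beta(d+1+d\gamma)}q .
\]
The last numerator equals $d\gamma(1-\beta)+d(\gamma-\beta)+\beta>0$. So these are the inequalities \eqref{tildeDelta}, and (C2) follows.\hfill$\square$

\subsection{Proof of Proposition \ref{main}}

Let $B$ have frequency $\lambda$. Lemma \ref{basic} and the Riesz--Thorin theorem give
\[
\|B\|_{p\to p}\lesssim L^{\frac\beta p}\lambda^{\frac{1+\beta}p-1}\quad(1\le p\le2),\qquad
\|B\|_{q'\to q}\lesssim L^{\frac\beta q}\lambda^{1-\frac{3-\beta}q}\quad(2\le q\le\infty).
\]
The powers of $\lambda$ vanish at $Q_2$ and $Q_3$ respectively. Therefore
\begin{equation}\label{Lw}
\|B\|_{p\to q}\lesssim L^{w(\frac1p,\frac1q)}
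\end{equation}
holds at $Q_1$, $Q_2$ and $Q_3$.

We now use the Marcinkiewicz theorem \cite[Theorem 1.4.19]{Gr} in the following form. Let $1<p_0\le q_0<\infty$. If $\|B\|_{\infty\to\infty}\lesssim1$ and $\alpha\,\nu(\{|B\one_F|>\alpha\})^{1/q_0}\le A|F|^{1/p_0}$ for all $\alpha$ and $F$, then $\|B\|_{p_0/s\to q_0/s}\lesssim_sA^s$ for $0<s<1$. By Lemma \ref{weak}, this applies with $q_0=2p_0=3+2\gamma$ and $A\lesssim L^{\gamma/q_0}$. It gives \eqref{Lw} on the open segment $Q_1Q_4$. By Riesz--Thorin, \eqref{Lw} then holds on the closed triangle $Q_1Q_2Q_3$ and in the interior of the triangle $Q_1Q_3Q_4$, hence on all of $\mathcal R^2(\beta,\gamma)$.

The proposition is trivial at $Q_1$. Let $X=(\frac1p,\frac1q)$ be any other point of $\mathcal R^2(\beta,\gamma)$. For small $s>0$ we can write $X=(1-s)X_s+s(\frac12,\frac12)$ with $X_s\in\mathcal R^2(\beta,\gamma)$. Interpolate \eqref{Lw} at $X_s$ with the $L^2$ bound of Lemma \ref{basic}. If $s$ is small enough, we get
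\[
\|B\|_{p\to q}\lesssim\lambda^{-\frac{s(1-\beta)}2}L^{(1-s)w(X_s)+\frac{s\beta}2}\le\lambda^{-\frac{s(1-\beta)}2}L^{w(X)+\epsilon}.
\]
Apply Lemma \ref{sobolev} and sum over $\lambda=2^j$, $j\ge0$.\hfill$\square$

\subsection{Proof of Lemma \ref{weak}}

For $u\in U$ and $0<\theta\le1$, let
\[
B_{u,\theta}f(y,t)=\int Pf(y-\sigma_t(v))\,\omega(t,v)\,\rho\Big(\frac{u-v}\theta\Big)dv .
\]
For $z\in\R^2$, define a function on $J\times U$ by
\[
S_{z,\theta}f(t,u)=B_{u,\theta}f(z+\sigma_t(u),t).
\]
When $y=z+\sigma_t(u)$, the curve $v\mapsto y-\sigma_t(v)$ passes through $z$ at $v=u$. So $S_{z,\theta}f$ records the integrals of $Pf$ over the curves through $z$, restricted to the arcs at distance about $\theta$ from $z$. We prove the following bound in the next subsection.

\begin{lemma}\label{pinned}
For all $z\in\R^2$ and $0<\theta\le1$,
\[
\int_J\int_U|S_{z,\theta}f(t,u)|^2\,du\,d\mu(t)\lesssim L^\gamma\theta^{-2\gamma}\|f\|_2^2 .
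\]
\end{lemma}

Let $f=\one_F$ and $G=\{(y,t):|Bf(y,t)|>\alpha\}$. For every $u\in U$ we have $Bf=\sum_\theta B_{u,\theta}f$, where $\theta$ runs over $1,\frac12,\frac14,\dots$. Since $\|Pf\|_\infty\lesssim1$, we have $|B_{u,\theta}f|\lesssim\theta$. So there is a constant $c_0>0$ such that the terms with $\theta<c_0\alpha$ contribute at most $\alpha/2$. For $(y,t)\in G$ it follows that
\[
\sum_{\theta\ge c_0\alpha}|B_{u,\theta}f(y,t)|\ge\frac\alpha2\quad\text{for every }u\in U,
\qquad\quad \int_U|Pf(y-\sigma_t(u))|\,du\gtrsim\alpha .
\]
Combining these two facts, we have on $G$
\[
\alpha^3\lesssim\int_U|Pf(y-\sigma_t(u))|\Big(\sum_{\theta\ge c_0\alpha}|B_{u,\theta}f(y,t)|\Big)^2du .
\]
Integrate with respect to $\nu$ and, for fixed $(t,u)$, substitute $z=y-\sigma_t(u)$. Minkowski's inequality and Lemma \ref{pinned} give
\begin{align*}
\alpha^3\nu(G)&\lesssim\int_{\R^2}|Pf(z)|\int_J\int_U\Big(\sum_{\theta\ge c_0\alpha}|S_{z,\theta}f(t,u)|\Big)^2du\,d\mu(t)\,dz\\
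&\lesssim\|f\|_1\Big(\sum_{\theta\ge c_0\alpha}L^{\gamma/2}\theta^{-\gamma}\|f\|_2\Big)^2
\lesssim L^\gamma\alpha^{-2\gamma}|F|^2 .
\end{align*}
This proves Lemma \ref{weak}.\hfill$\square$

\subsection{Proof of Lemma \ref{pinned}}

By translating $f$ we may take $z=0$. Write $S=S_{0,\theta}$, $v=u-h$ and $\psi_{t,u}(h)=\Gamma(t,u)-\Gamma(t,u-h)$. Then
\[
Sf(t,u)=\iint f(h,s)\,\lambda\varphi\big(\lambda(\psi_{t,u}(h)-s)\big)\,\omega(t,u-h)\rho(h/\theta)\,ds\,dh .
\]
Hence $SS^*$, acting on $L^2(J\times U,d\mu\,du)$, has the symmetric kernel
\[
K(t,u;t',u')=\int\lambda\Phi(\lambda D(h))\,W(h)\,dh,
\]
where
\[
\Phi(\tau)=\int\varphi(\tau+s)\varphi(s)\,ds,\qquad D=\psi_{t,u}-\psi_{t',u'},\qquad
W(h)=\omega(t,u-h)\,\omega(t',u'-h)\,\rho(h/\theta)^2 .
\]
The function $\Phi$ is supported in $[-1,1]$. The function $D$ is defined on the interval $H=(u-U)\cap(u'-U)$, which contains $0$ and has length at most $\epsilon_0$. The amplitude $W$ is supported in $H$, and $|W|+\theta|W'|\lesssim1$. The integrand vanishes outside the set
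\[
Y=Y(t,u;t',u')=\{h\in H:\ \theta/2\le|h|\le2\theta,\ |D(h)|\le1/\lambda\}.
\]
We claim that
\begin{equation}\label{claims}
\int_U|Y|\,du'\lesssim\frac1\lambda,\qquad\qquad |K|\lesssim\frac{\lambda|Y|}{1+\lambda\kappa\theta^2|t-t'|}.
\end{equation}

For the first bound, fix $t,u,t'$ and $h$. The points $u'\in U$ with $h\in H$ form an interval. On this interval \eqref{A2} gives
\[
|\partial_{u'}D(h)|=|\Gamma_u(t',u')-\Gamma_u(t',u'-h)|\gtrsim|h|.
\]
So the set of $u'$ with $h\in Y$ has measure $O((\lambda\theta)^{-1})$. Integration over $|h|\le2\theta$ gives the first bound.

The second bound is trivial if $\lambda\kappa\theta^2|t-t'|\le C_1$, where $C_1\ge1$ is a large constant. Assume the opposite inequality, which forces $\lambda>1$, and put $r=\kappa|t-t'|+|u-u'|$. We have
\[
D(0)=0,\qquad D'(h)=\Gamma_u(t,u-h)-\Gamma_u(t',u'-h).
\]
By \eqref{bilip} and \eqref{A1}, on $H$ we have
\[
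|D'|+|D''|\gtrsim r,\qquad |D''|+|D'''|\lesssim r,
\]
with constants depending only on $C_0$. Taylor's formula at $h$ gives
\[
0=D(0)=D(h)-hD'(h)+\tfrac12h^2D''(h)+O(r|h|^3).
\]
Consequently $rh^2\lesssim h^2(|D'(h)|+|D''(h)|)\lesssim|D(h)|+|hD'(h)|+r|h|^3$. Since $|h|\le\epsilon_0$, the last term can be absorbed when $\epsilon_0$ is small. On $Y$ we also have $|D(h)|\le1/\lambda\le r\theta^2/C_1$, so this term can be absorbed as well when $C_1$ is large. We conclude that
\[
|D'(h)|\gtrsim\theta r\qquad\text{for }h\in Y.
\]
Because $\lambda>1$, we have $\int\Phi=(\int\varphi)^2=0$. Thus $\Phi=\Psi'$ with $\Psi$ smooth and supported in $[-1,1]$. One integration by parts gives
\[
|K|=\Big|\int_Y\Psi(\lambda D)\Big(\frac{W'}{D'}-\frac{WD''}{(D')^2}\Big)dh\Big|
\lesssim\frac{|Y|}{\theta^2r}\le\frac{|Y|}{\kappa\theta^2|t-t'|}.
\]
This completes the proof of \eqref{claims}.

Finally, put $\ell=\delta L\theta^{-2}\ge\delta$. By \eqref{delta}, $|t-t'|/\ell\lesssim1+\lambda\kappa\theta^2|t-t'|$. Hence \eqref{claims} and \eqref{mu} give, for every $(t,u)$,
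\[
\int_J\int_U|K|\,du'\,d\mu(t')\lesssim\int_J\min\Big\{1,\frac{\ell}{|t-t'|}\Big\}d\mu(t')
\lesssim\sum_{n\ge0}2^{-n}\Big(\frac{2^n\ell}\delta\Big)^\gamma\lesssim L^\gamma\theta^{-2\gamma},
\]
where we used $\gamma<1$. By Schur's test, the $L^2$ norm of an operator with a symmetric kernel is at most the supremum of the row integrals of its modulus. So $\|S\|^2=\|SS^*\|\lesssim L^\gamma\theta^{-2\gamma}$.\hfill$\square$

\section{The case when $da_1=a_2$: Proof of Theorem \ref{thm2}}

Only admissibility has to be checked. Now $\Gamma_k(t,u)=u^d\phi(2^{-k}t^{-a_1}u)$. By hypothesis, $x\phi'(x)=x^m\widetilde\phi(x)$ with $\widetilde\phi$ smooth and $\widetilde\phi(0)\ne0$. With $\kappa=2^{-mk}$ we find
\[
\kappa^{-1}\partial_t\Gamma_k=-a_1t^{-1-ma_1}u^{d+m}\,\widetilde\phi(2^{-k}t^{-a_1}u).
\]
Put $g(t)=-a_1\widetilde\phi(0)t^{-1-ma_1}$. As $k\to\infty$, we have $\Gamma_k\to\phi(0)u^d$ and $\kappa^{-1}\partial_t\Gamma_k\to g(t)u^{d+m}$, with all derivatives. In particular, for $\Gamma=\Gamma_k$,
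\[
\kappa^{-1}\big(\Gamma_{uu}\Gamma_{tuu}-\Gamma_{uuu}\Gamma_{tu}\big)\longrightarrow\phi(0)\,g(t)\,d(d-1)(d+m)(m+1)\,u^{2d+m-4},
\]
and the limit does not vanish on $[1,2]\times\Omega$. So, if $k_0$ is large, $\Gamma_k$ is $(2^{-mk},1)$-admissible with a constant independent of $k\ge k_0$. Proposition \ref{main} gives $\|\mathcal M_{\Gamma_k}\|_{p\to q}\lesssim1$ on $\mathcal R^2(\beta,\gamma)$, and the series \eqref{rescale} converges for $(\frac1p,\frac1q)\in\Delta$.\hfill$\square$

\end{document}
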